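\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\newcommand{\ket}[1]{\ensuremath{| #1 \rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1 |}}
\newcommand{\ave}[1]{\ensuremath{\langle #1 \rangle}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Beyond scanned resonator detection: complete and optimal measurement of spectral modes of light in a single setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonator detection, in which a beam is reflected off a scanned cavity, retrieves every Gaussian state of two sideband modes. We show that it cannot retrieve arbitrary states: it generically misses a moment of order eight, and it confuses a separable Gaussian state with an entangled one. Recording the transmitted photocurrent as well removes this limitation. One cavity held at any nonzero detuning then determines every quantum state of the sidebands, with no scan and no external local oscillator. At a particular detuning, a symmetric lossless cavity samples the two-mode Husimi function exactly. For stationary Gaussian states of any number of beams, this fixed setting estimates the covariance matrix with the least mean square error allowed to passive time-invariant receivers, even adaptive ones.
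\end{abstract}

\maketitle

The quantum fluctuations of a light beam at analysis frequency $\Omega$ reside in two optical modes, the sidebands at $\omega_0\pm\Omega$. Squeezing and entanglement of continuous-wave light are properties of these modes, and multimode experiments require their joint state~\cite{lvovsky,hexa}. To certify non-Gaussian resources, a detector must determine that state without assumptions about its form.

Spectral homodyne detection treats the two sidebands symmetrically and misses their energy imbalance. Barbosa \textit{et al.} showed that resonator detection, which records the light reflected by a cavity of variable length, recovers the missing moment and with it every two-mode Gaussian state~\cite{prl2013,pra2013}. They also stated that arbitrary two-mode states can be reconstructed, a claim developed for phase-locked demodulation in Ref.~\cite{coherent}. Higher photocurrent moments have been used to test Gaussianity~\cite{coelho}.

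Other routes to the sideband state rely on an external local oscillator (LO). They include eight-port homodyne detection~\cite{walker}, bichromatic LOs~\cite{buchmann}, and interferometers or cavity arrays placed before a homodyne detector~\cite{huntington,dioum}. A fixed two-port cavity has recently been proposed for homodyne readout with one photodiode~\cite{junker}. Without an LO, the two outputs of an unbalanced interferometer yield the phase quadrature of a bright beam~\cite{glockl}, and classical receivers recover an optical field from several filtered photocurrents~\cite{shieh}.

In this Letter, we establish three results. First, we find the exact order at which scanned resonator detection stops being complete. Second, we show that the same resonator, held still and observed in both reflection and transmission, is complete for all states. We call this technique `two-port resonator detection' and exhibit states that it separates and the scan does not. Third, we show that it is more precise than the scan even for stationary Gaussian states, where it attains the exact optimum over passive time-invariant receivers.

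All receivers considered here consist of a passive, time-invariant linear network followed by photodiodes. Each photodiode receives a bright carrier, taken from the beam or from an LO, so that its current is linear in the sideband fields, as in Ref.~\cite{prl2013}. Unused inputs are in vacuum at the sideband frequencies. We collect the annihilation operator of the upper sideband and the creation operator of the lower one in the vector $\hat\zeta=(\hat a_+,\hat a_-^\dag)^T$. The state is equivalent to its normally ordered characteristic function
\begin{equation}
\chi(\xi)=\ave{:\!\exp(\xi^\dag\hat\zeta-\hat\zeta^\dag\xi)\!:},\qquad \xi\in\mathbb{C}^2 .
\end{equation}
A time translation multiplies $\hat\zeta$ by a phase, and we call a state stationary if it is invariant under this operation.

Let $\hat c_{j,\pm}$ be the sidebands reaching photodiode $j$, let $h_j(\omega)$ be the transfer function from the input, and let $\varphi_j$ be the carrier phase at that photodiode. Its spectral photocurrent, normalized to shot noise, is $\hat J_j=\e^{-i\varphi_j}\hat c_{j,+}+\e^{i\varphi_j}\hat c_{j,-}^\dag$. These operators and their adjoints all commute. Up to vacuum terms, $\hat J=M\hat\zeta$, where row $j$ of $M$ is
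\begin{equation}
\label{eq:row}
\left(\e^{-i\varphi_j}h_j(\omega_0+\Omega),\;\e^{i\varphi_j}h_j^*(\omega_0-\Omega)\right).
\end{equation}
For $L$ beams, $\hat a_\pm$ and $h_j$ have $L$ components each. Conservation of energy implies that the two $L\times L$ diagonal blocks of $K=M^\dag M$ are at most the identity.

The joint distribution of the photocurrents has the characteristic function
\begin{equation}
\label{eq:master}
\ave{\exp(\lambda^\dag\hat J-\hat J^\dag\lambda)}=\e^{-|\lambda|^2}\,\chi(M^\dag\lambda).
\end{equation}
The Gaussian factor comes from normal ordering in the modes $\hat c_{j,\pm}$, after which the vacuum terms drop out. A receiver therefore reveals $\chi$ on the range of $M^\dag$ and nothing else. This observation underlies the general completeness criterion for Gaussian measurements of Kiukas and Schultz~\cite{kiukas}. Our task is to find which subspaces a resonator reaches.

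A single photocurrent reveals $\chi$ on one complex line, $\xi_2=z\,\xi_1$. Homodyne detection has $z=\e^{-2i\varphi}$, so it only explores the zeros of the polynomial $|\xi_1|^2-|\xi_2|^2$. This is why it misses one moment of second order.

We now apply the same reasoning to a high-finesse resonator of half-width $\gamma$. Its reflection and transmission coefficients are
\begin{equation}
\label{eq:rt}
r(\Delta)=\frac{r_0-i\Delta}{1-i\Delta},\qquad t(\Delta)=\frac{\tau}{1-i\Delta},
\end{equation}
where $\Delta=(\omega_0-\omega_c)/\gamma$ is the carrier detuning and the sidebands are at $\Delta\pm\nu$, with $\nu=\Omega/\gamma>0$. The constants $r_0$ and $\tau$ are real, with $r_0^2+\tau^2\le1$ and equality in the absence of internal loss. Impedance matching means $r_0=0$. For the reflected photocurrent, Eq.~(\ref{eq:row}) gives $z=r(\Delta-\nu)r^*(\Delta)/[r^*(\Delta+\nu)r(\Delta)]$, that is,
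\begin{equation}
\label{eq:z}
z=\frac{(\Delta-\nu+ir_0)(\Delta+\nu-i)(\Delta-ir_0)(\Delta+i)}{(\Delta-\nu+i)(\Delta+\nu-ir_0)(\Delta+ir_0)(\Delta-i)} .
\end{equation}
For $|r_0|=1$ one has $|z|=1$, as in homodyne detection. Otherwise $z$ is a rational function of $\Delta$ with simple zeros and poles, of degree $k=4$ if $r_0\ne0$ and $k=3$ if $r_0=0$.

Let $\bar z(\Delta)$ be the rational function with conjugated coefficients, which equals $z^*$ for real $\Delta$. Eliminating $\Delta$ by a resultant gives a nonzero polynomial $q$, of degree at most $k$ in each variable, with $q(z,\bar z)=0$ along the scan. Hence
\begin{equation}
\label{eq:Q}
Q(\xi)=|\xi_1|^{2k}\,q(\xi_2/\xi_1,\xi_2^*/\xi_1^*)
\end{equation}
vanishes on every line that the scan explores. It is a homogeneous polynomial of degree $k$ in $\xi$ and $k$ in $\xi^*$. We take it real, replacing it by its real or imaginary part if necessary. Two states whose characteristic functions differ by a multiple of $Q$ produce identical statistics at every detuning, even with phase-locked demodulation.

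No relation of lower degree exists. By L\"uroth's theorem, $z$ and $\bar z$ generate the field $\mathbb{C}(w)$ of a single rational function $w(\Delta)$, of some degree $m$. Both $z$ and $\bar z$ are constant on each level set of $w$. A level set through a zero or pole of $z$ has $m$ distinct points, because those zeros and poles are simple. For $r_0=0$, the only point with $(z,\bar z)=(0,\infty)$ is $\Delta=-i$, so $m=1$. For $r_0\neq0$ there are two such points, $ir_0$ and $-i$, so $m\le2$.

If $m=2$, a M\"obius involution exchanges the two points of each level set. It exchanges $ir_0$ with $-i$, and likewise $-ir_0$ with $i$, so it is $\Delta\to r_0/\Delta$. It must also exchange the remaining zeros of $z$, namely $\nu-ir_0$ and $-\nu+i$. This is impossible, since their product is $r_0-\nu^2+i\nu(1+r_0)\neq r_0$. Thus $m=1$ in both cases, and $z$ and $\bar z$ generate $\mathbb{C}(\Delta)$. It follows that $\bar z$ has degree $k$ over $\mathbb{C}(z)$, and conversely. Every nonzero polynomial relation between them has degree at least $k$ in each variable.

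Expanding $\chi(\lambda,\lambda z)$ in $\lambda$ and $\lambda^*$ shows that the scan measures
\begin{equation}
\ave{:\!(\hat a_++z^*\hat a_-^\dag)^j(\hat a_+^\dag+z\hat a_-)^l\!:},
\end{equation}
whenever the moments of order $j+l$ are finite. This is a polynomial of degree at most $j$ in $z^*$ and $l$ in $z$, and every normally ordered moment occurs as a coefficient of one such polynomial. If $j+l<2k$, then $j$ or $l$ is below $k$, and the values along the scan fix all coefficients. \textit{Scanned resonator detection therefore determines all moments up to order seven, or five for an impedance-matched resonator.} This includes the Gaussian result of Ref.~\cite{prl2013}. At the next order $Q$ marks a missing moment, and we construct below physical states that differ in it.

Let us now add a photodiode on the transmitted beam, with $\tau\neq0$. The carrier has different phases at the two outputs, related by $\e^{i(\varphi_r-\varphi_t)}=(r_0-i\Delta)/s$, where $s=\sqrt{r_0^2+\Delta^2}$ and we take $\tau>0$. Equations~(\ref{eq:row}) and~(\ref{eq:rt}) give
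\begin{equation}
\label{eq:M}
M=\begin{pmatrix}
\frac{s^2+\nu\Delta-i\nu r_0}{s} & \frac{s^2-\nu\Delta-i\nu r_0}{s}\\[3pt]
\tau & \tau
\end{pmatrix}
\begin{pmatrix}u_+&0\\0&u_-\end{pmatrix},
\end{equation}
with $u_\pm=\e^{\mp i\varphi_t}/[1\mp i(\Delta\pm\nu)]$. The determinant is $2\tau\nu\Delta\,u_+u_-/s$, so that
\begin{equation}
\label{eq:det}
|\det M|^2=\frac{\tau^2\Delta^2}{r_0^2+\Delta^2}\;\frac{4\nu^2}{(\nu^2-\Delta^2-1)^2+4\nu^2}.
\end{equation}
For $\Delta\neq0$ this never vanishes. One can then form $y=M^{-1}J$ from each pair of readings, and Eq.~(\ref{eq:master}) becomes the reconstruction formula
\begin{equation}
\label{eq:inv}
\chi(\xi)=\e^{\xi^\dag K^{-1}\xi}\,\ave{\e^{\xi^\dag y-y^\dag\xi}},
\end{equation}
valid for every $\xi$. \textit{At any fixed nonzero detuning, two-port resonator detection determines every state of the two sidebands.}

The same setting works at all analysis frequencies for which Eq.~(\ref{eq:rt}) holds. With one resonator per beam and any finite set of frequencies, $M$ is a direct sum of invertible blocks, so the full multimode state is determined. Two photodiodes per beam is the minimum for a fixed setting, since with fewer the range of $M^\dag$ is a proper subspace. If the electronic reference is not locked, both currents acquire a common random phase. One then obtains the phase-averaged state, which is the state itself when it is stationary.

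Calibrated imperfections do not spoil completeness. Internal loss is included in Eq.~(\ref{eq:det}), and detector efficiencies only rescale the rows of $M$. Light that is not mode matched is promptly reflected. It adds to the first row a positive multiple of the row with $r_0=1$. In both rows, the difference between the two entries of the left factor in Eq.~(\ref{eq:M}) has the sign of $\Delta$, so the determinant stays nonzero.

According to Eq.~(\ref{eq:inv}), $y$ is distributed as the $P$ function smoothed by Gaussian noise of covariance $K^{-1}$. Since $K_{jj}\le1$, this noise obeys $\tr K^{-1}\ge2$, the usual price of measuring conjugate quadratures together~\cite{arthurs}. A symmetric lossless resonator ($r_0=0$, $\tau=1$) with $\nu>1$ reaches the limit at
\begin{equation}
\label{eq:magic}
\Delta^2=\nu^2-1 .
\end{equation}
The columns of $M$ are then orthonormal, $K=I$, and the probability density of $y$ is
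\begin{equation}
\label{eq:husimi}
p(y)=\pi^{-2}\bra{y_1,y_2^*}\hat\rho\ket{y_1,y_2^*}.
\end{equation}
\textit{One cavity and two photodiodes thus perform ideal heterodyne detection of both sidebands.} A fraction $\nu^{-2}$ of the carrier power is transmitted, and must still be bright.

The limit can also be approached over a wide band. One detects half of the beam directly, and the other half after reflection off a resonator with $r_0=-1$ and $\Delta=1$. Equation~(\ref{eq:z}) gives $z=(2-i\nu^2)/(2+i\nu^2)$ and $|\det M|^2=|1-z|^2/4$. Hence $\tr K^{-1}=2+8/\nu^4$ at all frequencies.

We next construct two benchmarks that separate the scanned and two-port techniques. The first adapts a classical argument on projections of probability measures~\cite{belisle}. Define $f$ by
\begin{equation}
\int d^4\zeta\,f(\zeta)\,\e^{\xi^\dag\zeta-\zeta^\dag\xi}=Q(\xi)\,\e^{-|\xi|^2}.
\end{equation}
It is a real polynomial times a Gaussian, with integral $Q(0)=0$. Its positive and negative parts therefore have equal weight. Normalizing them gives probability densities $f_1$ and $f_2$, and for any $\Lambda>0$ we set
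\begin{equation}
\hat\rho_j=\int d^4\zeta\,f_j(\zeta)\,\ket{\Lambda\zeta_1,\Lambda\zeta_2^*}\bra{\Lambda\zeta_1,\Lambda\zeta_2^*}.
\end{equation}
These are stationary mixtures of coherent states, of the kind produced by randomly driven modulators. Their characteristic functions differ by a multiple of $Q(\xi)\e^{-\Lambda^2|\xi|^2}$. They have different moments of order $2k$, yet no amount of scanned data distinguishes them.

Two-port detection instead returns $y=\Lambda\zeta$ plus noise independent of $\Lambda$. By dominated convergence, the sign of $f(y/\Lambda)$ identifies the state with probability tending to one as $\Lambda\to\infty$. \textit{The scan thus confuses states that one two-port reading distinguishes almost perfectly.}

The second benchmark starts from the balanced reference state of Ref.~\cite{prl2013},
\begin{equation}
\hat\rho_r=\int\frac{d^2\beta}{\pi\bar n}\,\e^{-|\beta|^2/\bar n}\,\ket{\beta,\beta^*}\bra{\beta,\beta^*},
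\end{equation}
which is Gaussian and separable. Comparing covariances shows that it is a two-mode squeezed thermal state. Its squeezing operator $\hat S=\exp[g(\hat a_+^\dag\hat a_-^\dag-\hat a_+\hat a_-)]$ has $\e^{4g}=1+4\bar n$, and its thermal occupation is $\sqrt{\bar n+1/4}-1/2>0$. Every vector $\hat S\ket{j,l}$ is therefore an eigenvector with positive eigenvalue.

Let $\chi_0$ be the characteristic function of $\hat S\ket{0,0}$, and let $\hat X$ be the operator with characteristic function $Q\chi_0$. It is nonzero, Hermitian and traceless. Multiplying a characteristic function by a component of $\xi$ or $\xi^*$ amounts to taking a commutator with a ladder operator. Hence $\hat X$ is supported on the finitely many vectors $\hat S\ket{j,l}$ with $j+l\le2k$. For small $\epsilon>0$, both $\hat\rho_r\pm\epsilon\hat X$ are states, and the scan cannot distinguish them from $\hat\rho_r$.

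At least one of them is entangled. Transposing the lower sideband, denoted by $T$, turns $\hat\rho_r$ into a mixture of the states $\ket{\beta,\beta}$. In all of these the antisymmetric mode $(\hat a_+-\hat a_-)/\sqrt2$ is empty. If both $\hat\rho_r^T\pm\epsilon\hat X^T$ were positive, $\hat X^T$ would have no matrix element between two vectors in which that mode is occupied. Write $\alpha_{s,a}=(\alpha_+\pm\alpha_-)/\sqrt2$. The generating function
\begin{equation}
G=\e^{|\alpha_+|^2+|\alpha_-|^2}\bra{\alpha_+,\alpha_-}\hat X^T\ket{\alpha_+,\alpha_-}
\end{equation}
would then have no term containing both $\alpha_a$ and $\alpha_a^*$, so it would be harmonic in $\alpha_a$.

On the other hand, $G$ is obtained by evaluating $\hat X$ in the state $\ket{\alpha_+,\alpha_-^*}$. The overlap of that state with $\hat S\ket{j,l}$ is a polynomial times $\exp[\alpha_+^*\alpha_-\tanh g-(|\alpha_+|^2+|\alpha_-|^2)/2]$. So $G$ is a nonzero polynomial times $\exp[(|\alpha_s|^2-|\alpha_a|^2)\tanh g]$, and it decays as $|\alpha_a|\to\infty$. A nonzero harmonic function cannot do so. One of the two partial transposes is therefore not positive, which implies entanglement~\cite{peres}. \textit{The separable state $\hat\rho_r$ has an entangled twin with the same statistics at every detuning of the scan.} The scan does not fix the purity either, since $\tr(\hat\rho_r+\epsilon\hat X)^2$ varies with $\epsilon$.

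Both constructions need only the existence of $Q$. They apply whenever $z$ is a rational function of one scanned parameter, which includes imperfect mode matching. Two-port detection distinguishes all these states by Eq.~(\ref{eq:inv}).

We finally turn to precision for Gaussian states, where both techniques are complete. For a single mode, homodyne and heterodyne estimates of the covariance matrix have been compared in Refs.~\cite{muller,teo}, and the better choice depends on the state. Recent optimality results for Gaussian measurements concern one fixed measurement~\cite{souza} or non-adaptive learning~\cite{allyouneed}. For stationary sidebands we obtain an exact optimum that allows adaptation.

A stationary Gaussian state of $L$ beams has $\chi=\exp(-\xi^\dag N\xi)$, where $N=\ave{:\!\hat\zeta\hat\zeta^\dag\!:}$ is a Hermitian matrix of size $2L$. Its trace $\mathcal E$ is the total mean photon number of the sidebands. We write
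\begin{equation}
A=N+I/2,\quad C=N+I,\quad Z=\mathrm{diag}(I_L,-I_L).
\end{equation}
The uncertainty principle reads $A\ge\pm Z/2$. We take these inequalities to be strict, so that $N$ can vary in every direction. An estimate $\tilde N$ is formed from $n$ independent copies, and the receiver used on each copy may depend on all earlier results. We consider locally unbiased estimates, as in the Cram\'er--Rao bound, with error $\mathcal D=\ave{\tr(\tilde N-N)^2}$.

With one resonator per beam set to Eq.~(\ref{eq:magic}), $y$ is a circular complex Gaussian vector of covariance $C$. The sample mean of $yy^\dag-I$ is unbiased. Since $\ave{|y|^4}=(\tr C)^2+\tr C^2$, its error for every $n$ is
\begin{equation}
\label{eq:D2}
\mathcal D_{\text{two-port}}=(\tr C)^2/n=(\mathcal E+2L)^2/n .
\end{equation}

For a general receiver, Eq.~(\ref{eq:master}) gives circular Gaussian currents of covariance $I+MNM^\dag$. This matrix is positive definite because $A>0$ and $K\le2I$. The Fisher information along a Hermitian direction $H$ is $F(H)=\tr(H\Gamma H\Gamma)$, with
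\begin{equation}
\Gamma=M^\dag(I+MNM^\dag)^{-1}M=(I+KN)^{-1}K .
\end{equation}
The information $F_n$ in the whole record is the sum over copies of $F$, averaged over the receivers chosen.

We bound it by a trace argument in the manner of Gill and Massar~\cite{gill}. Take any $W>0$, with eigenvalues $w_j$ and eigenvectors $e_j$. An orthonormal basis of Hermitian matrices is given by $H_{jj}=e_je_j^\dag$ and, for $j<l$, by $H_{jl}=(e_je_l^\dag+e_le_j^\dag)/\sqrt2$ and $H_{lj}=i(e_je_l^\dag-e_le_j^\dag)/\sqrt2$. In the basis $e_j$ one finds $F(H_{jj})=\Gamma_{jj}^2$ and $F(H_{jl})+F(H_{lj})=2\Gamma_{jj}\Gamma_{ll}$. Thus $\sum_{jl}w_jw_lF(H_{jl})=(\tr W\Gamma)^2$. The Cram\'er--Rao and Cauchy--Schwarz inequalities give
\begin{equation}
\label{eq:GM}
\mathcal D\ge\sum_{jl}\frac1{F_n(H_{jl})}\ge\frac{(\tr W^{1/2})^4}{n\,\sup\,(\tr W\Gamma)^2},
\end{equation}
where the supremum runs over the receivers allowed.

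Consider first one beam and one photocurrent per copy, as in homodyne or scanned resonator detection. We choose $W=A$. Since $MM^\dag\le2$, we have $\tr A\Gamma=MAM^\dag/(1+MNM^\dag)\le1$. Moreover $(\tr A^{1/2})^2=\tr A+2\sqrt{\det A}$, and the purity of the state is $\mu=1/(4\det A)$. Hence
\begin{equation}
\label{eq:D1}
\mathcal D_{\text{one current}}\ge(\mathcal E+1+\mu^{-1/2})^2/n .
\end{equation}
This exceeds Eq.~(\ref{eq:D2}) for every mixed state, however the scan is scheduled. For bright, uncorrelated sidebands of equal energy, the ratio tends to four.

Now allow any $L$, any network and any number of photodiodes. We choose $W=C^2$ and prove that every receiver satisfies
\begin{equation}
\label{eq:key}
\tr(C^2\Gamma)\le\tr C .
\end{equation}
Replacing $K$ by $(1-\epsilon)K+\epsilon I$ and using continuity, we may assume $K>0$. Let $Y$ be the part of $K$ outside its two diagonal blocks. Then $ZYZ=-Y$ and $0<K\le I+Y$, so $I-Y>0$ as well. It follows that $\Gamma=(K^{-1}+N)^{-1}\le(A+B)^{-1}$, where
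\begin{equation}
B=\tfrac12(I-Y)(I+Y)^{-1}>0,\qquad ZBZ=\tfrac14B^{-1}.
\end{equation}
The last relation implies $B^{-1/2}ZB^{-1/2}=2Z$. For $A'=B^{-1/2}AB^{-1/2}$, the uncertainty principle becomes $A'\ge\pm Z$. Equivalently, $A'^{-1/2}ZA'^{-1/2}$ has norm at most one, and squaring it gives $A'\ge ZA'^{-1}Z$. The matrix $U=(I+A')^{-1}$ therefore obeys
\begin{equation}
\label{eq:U}
U\le Z(I+A'^{-1})^{-1}Z=I-ZUZ .
\end{equation}

Set $D=B-I/2$, so that $A+B=C+D$. The matrix $V=D^2B^{-1}=D+ZDZ$ is positive semidefinite and commutes with $Z$. From the identity $C(C+D)^{-1}C=C-D+D(C+D)^{-1}D$ we obtain
\begin{equation}
\tr(C^2\Gamma)\le\tr C-\tr D+\tr(VU).
\end{equation}
By Eq.~(\ref{eq:U}), $\tr(VU)=\frac12\tr[V(U+ZUZ)]\le\frac12\tr V=\tr D$. This proves Eq.~(\ref{eq:key}), and Eq.~(\ref{eq:GM}) yields
\begin{equation}
\label{eq:opt}
\mathcal D\ge(\mathcal E+2L)^2/n ,
\end{equation}
which is exactly Eq.~(\ref{eq:D2}). \textit{No adaptive sequence of passive time-invariant receivers improves on the fixed two-port setting, whatever the stationary Gaussian state.}

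Receivers outside this class, such as photon counters or modulated LOs, can gain little on bright states. Let $\hat O$ be the symmetrically ordered form of $\hat\zeta^\dag H\hat\zeta$, whose mean is $\tr HA$. By Wick's theorem its variance is $v=\tr[H(A+Z/2)H(A-Z/2)]$. The Wigner function of $\frac12\{\hat O-\ave{\hat O},\hat\rho\}$ has zero integral and is that of $\hat\rho$ times a stationary quadratic polynomial. Every such function is the derivative of the Wigner function along some variation of $A$. Along that variation, $\hat O-\ave{\hat O}$ is the symmetric logarithmic derivative, so the quantum Fisher information and the derivative of $\ave{\hat O}$ both equal $v$.

Helstrom's bound~\cite{helstrom} then gives a variance of at least $v/n$ for the estimate of $\tr HA$. Summing over the basis $H_{jl}$ gives $\mathcal D\ge\tr(A+Z/2)\tr(A-Z/2)/n=(\mathcal E+L)^2/n$ for any measurement, including joint measurements on all copies. The two-port value of $\sqrt{n\mathcal D}$ is thus within one photon per beam of the quantum limit.

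In conclusion, a scanned resonator observed in reflection determines the sideband moments only up to a finite order, and it can miss entanglement. Its transmitted beam contains the missing information. With both outputs recorded, one fixed detuning suffices for arbitrary states of any number of beams. A symmetric lossless cavity then realizes ideal heterodyne detection, which is the optimal passive time-invariant measurement of stationary covariances. These results are theoretical and assume bright carriers and a calibrated resonator. An experimental test would require one additional photodiode in the setup of Ref.~\cite{prl2013}, a resonator with an accessible transmitted beam, and modulators driven to prepare $\hat\rho_1$ and $\hat\rho_2$.

\begin{thebibliography}{99}

\bibitem{lvovsky} A. I. Lvovsky and M. G. Raymer, Rev. Mod. Phys. \textbf{81}, 299 (2009).

\bibitem{hexa} F. A. S. Barbosa \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 073601 (2018).

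\bibitem{prl2013} F. A. S. Barbosa, A. S. Coelho, K. N. Cassemiro, P. Nussenzveig, C. Fabre, M. Martinelli, and A. S. Villar, Phys. Rev. Lett. \textbf{111}, 200402 (2013); arXiv:1308.5650.

\bibitem{pra2013} F. A. S. Barbosa \textit{et al.}, Phys. Rev. A \textbf{88}, 052113 (2013); arXiv:1310.2427.

\bibitem{coherent} F. A. S. Barbosa, A. S. Coelho, K. N. Cassemiro, M. Martinelli, P. Nussenzveig, and A. S. Villar, arXiv:1512.06096.

\bibitem{coelho} A. S. Coelho, F. A. S. Barbosa, K. N. Cassemiro, M. Martinelli, A. S. Villar, and P. Nussenzveig, arXiv:1502.01759.

\bibitem{walker} N. G. Walker and J. E. Carroll, Opt. Quantum Electron. \textbf{18}, 355 (1986).

\bibitem{buchmann} L. F. Buchmann \textit{et al.}, Phys. Rev. Lett. \textbf{117}, 030801 (2016).

\bibitem{huntington} E. H. Huntington and T. C. Ralph, J. Opt. B \textbf{4}, 123 (2002).

\bibitem{dioum} B. Dioum, V. D'Auria, A. Zavatta, O. Pfister, and G. Patera, arXiv:2405.18454.

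\bibitem{junker} J. Junker, arXiv:2608.26938.

\bibitem{glockl} O. Gl\"ockl \textit{et al.}, Opt. Lett. \textbf{29}, 1936 (2004).

\bibitem{shieh} W. Shieh, C. Sun, and H. Ji, Light Sci. Appl. \textbf{9}, 18 (2020).

\bibitem{kiukas} J. Kiukas and J. Schultz, J. Phys. A \textbf{46}, 485303 (2013); arXiv:1308.2083.

\bibitem{arthurs} E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. \textbf{44}, 725 (1965).

\bibitem{belisle} C. B\'elisle, J.-C. Mass\'e, and T. Ransford, Ann. Probab. \textbf{25}, 767 (1997); J. A. Cuesta-Albertos, R. Fraiman, and T. Ransford, J. Theor. Probab. \textbf{20}, 201 (2007).

\bibitem{peres} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).

\bibitem{muller} C. R. M\"uller \textit{et al.}, Phys. Rev. Lett. \textbf{117}, 070801 (2016).

\bibitem{teo} Y. S. Teo, C. R. M\"uller, H. Jeong, Z. Hradil, J. \v{R}eh\'a\v{c}ek, and L. L. S\'anchez-Soto, Phys. Rev. A \textbf{95}, 042322 (2017).

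\bibitem{souza} L. A. M. Souza, E. Russo, G. Adesso, and R. Lo Franco, arXiv:2611.39052.

\bibitem{allyouneed} \textit{Heterodyne is all you need: optimal and robust single-copy non-adaptive Gaussian state learning}, arXiv:2612.18669.

\bibitem{gill} R. D. Gill and S. Massar, Phys. Rev. A \textbf{61}, 042312 (2000).

\bibitem{helstrom} C. W. Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).

\end{thebibliography}

\end{document}
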